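# THE DE RHAM COMPLEX WITH TRANSFERS ON REGULAR SCHEMES

Claude

*Autonomous unpublished manuscript*

*ABSTRACT. We show that finite correspondences act on the de Rham complex of regular schemes over any noetherian base, with no hypothesis of smoothness or characteristic. On smooth schemes, such an action exists exactly when the base is seminormal.*

## Introduction

Over a noetherian scheme $S$, the relative cycles of Suslin and Voevodsky provide groups $\mathrm{Cor}_S(X,Y)$ of finite correspondences between separated $S$-schemes of finite type ([SV00], [CD19]). Motivic complexes are made of sheaves on which these correspondences act. Lecomte and Wach [LW09] constructed such an action on
$$\mathbf\Omega^q:X\longmapsto\Gamma(X,\Omega^q_{X/S})$$
for smooth schemes over a field of characteristic $0$.

In this paper we remove the hypotheses on the base and replace smoothness by regularity.

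**THEOREM A.** *Let $S$ be a noetherian scheme, and let $X,Y$ be separated $S$-schemes of finite type with $X$ regular. Each $\alpha\in\mathrm{Cor}_S(X,Y)$ induces a morphism of complexes*
$$\alpha^*:\mathbf\Omega^\bullet(Y)\longrightarrow\mathbf\Omega^\bullet(X).$$
*It is additive in $\alpha$, and is the usual pull-back when $\alpha$ is a graph. If $Y$ is also regular and $\beta\in\mathrm{Cor}_S(Y,Z)$, then $(\beta\circ\alpha)^*=\alpha^*\beta^*$.*

The action comes from a trace $f_*\Omega^\bullet_{Z/\mathbf Z}\to\Omega^\bullet_{X/\mathbf Z}$, which we construct for every finite morphism $f:Z\to X$ to a regular noetherian scheme. The morphism need not be flat, and $X$ need not be excellent. We then determine all the bases over which the theorem of Lecomte and Wach holds for smooth schemes.

**THEOREM B.** *Let $S$ be a noetherian scheme and $q\ge0$. The sheaf $\mathbf\Omega^q$ on smooth $S$-schemes admits transfers if and only if $S$ is seminormal. The transfers are then unique and commute with $d$.*

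In positive characteristic, regularity is also necessary.

**THEOREM C.** *Let $X$ be an integral scheme of finite type over a perfect field of characteristic $p$. Then $X$ is regular if and only if, for every finite surjection $f:Z\to X$ with $Z$ integral, the trace of $K(Z)/K(X)$ extends to an $\Omega^\bullet_X$-linear map $f_*\Omega^\bullet_Z\to\Omega^\bullet_X$.*

Huber and Jörder [HJ14] gave a second proof of the theorem of [LW09]. For smooth schemes, the action of correspondences was constructed over perfect fields by Chatzistamatiou and Rülling [CR11], on absolute forms over any field by Rülling [KSY16, Appendix], and over excellent Dedekind bases by Amazeen [A26]. The case $q=0$ over a normal base is contained in the results of Harrer [Ha16] and Koizumi [Koi21] on group schemes. Traces for finite flat complete intersections are classical ([G84], [Ku86]), while traces need not exist for finite maps of normal varieties [Z99].

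These constructions of transfers concern locally free sheaves of forms, whose sections are controlled in codimension one. On a regular scheme of mixed characteristic, $\Omega^q$ can instead be supported at a single closed point. We therefore start from the transfer in Hochschild homology, an idea going back to Lipman [Li87] and Hübl [H89]. The main point is to prove that this transfer takes forms to forms and depends only on a cycle. We deduce both facts from the theorem of Bhatt and Mathew [BM23] on the syntomic complexes of regular schemes.

We do not know whether Theorem C has an analogue for normal schemes in characteristic $0$ or in mixed characteristic.

Rings are commutative, regular rings are noetherian, and seminormal rings are reduced. We write $\Omega_A$ for $\Omega_{A/\mathbf Z}$.

## 1 Differential forms and Hochschild homology

Let $HH(A)$ be the derived Hochschild complex of a ring $A$ over $\mathbf Z$. The isomorphism $\Omega^1_A\simeq HH_1(A)$ extends to a morphism of graded algebras
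$$\epsilon:\Omega^*_A\longrightarrow HH_*(A),$$
which takes $d$ to the Connes operator [Lo98]. The Hochschild–Kostant–Rosenberg (HKR) filtration $F^iHH(A)$ has graded pieces $(\wedge^iL_{A/\mathbf Z})[i]$ ([BMS19], §2.2). The term $F^q$ is $q$-connective, and $\pi_qF^q=\Omega^q_A$ maps to $HH_q(A)$ by $\epsilon$. Putting $Q_r(A)=HH(A)/F^r$, we obtain
$$\ker\big(HH_q(A)\to\pi_qQ_q(A)\big)=\epsilon(\Omega^q_A),\qquad \ker\big(HH_q(A)\to\pi_qQ_{q+1}(A)\big)=0.\tag{1}$$

These constructions commute with filtered colimits and étale base change. Call $A$ *small* if it is regular, local, and a filtered colimit of étale algebras over a finitely generated ring. In that case each $\pi_qQ_r(A)$ is a finite $A$-module.

A *kernel* from $B$ to $A$ is an object $M$ of $D(B\otimes^L_{\mathbf Z}A)$ which is perfect over $A$. The functor $-\otimes^L_BM$ on perfect complexes induces maps
$$M_*:K_*(B)\to K_*(A),\qquad M_*:HH_*(B)\to HH_*(A).$$
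We use the following standard properties (cf. [Ke99], [BGT13]).

- The maps are additive in exact triangles of kernels and compatible with composition of functors.
- They commute with the Connes operator and with the Dennis trace $K_*\to HH_*$. The latter sends a symbol $\{u_1,\dots,u_q\}$ to $\epsilon(d\log u_1\wedge\dots\wedge d\log u_q)$.
- If $B$ is an $A$-algebra and $M$ is a $B$-module, then $M_*$ is $HH_*(A)$-linear.

We also use Popescu's theorem [P19]: *every regular local ring is a filtered colimit of regular local rings essentially of finite type over $\mathbf Z$.*

**PROPOSITION 1.1.** *If $A$ is regular, then $\epsilon$ is injective.*

PROOF: We may assume that $A$ is local and essentially of finite type over $\mathbf Z$. If $A$ contains a prime field $k$, the composite $\Omega^*_A\to HH_*(A)\to HH_*(A/k)$ is the HKR isomorphism.

Otherwise $A$ is flat over $\mathbf Z$. Write $A=P/(f_1,\dots,f_c)$, with $P$ a local ring of $\mathbf Z[x_1,\dots,x_n]$ and $(f_j)$ a regular sequence. Let $E$ be the localization of $A\otimes P$ at the preimage of $\mathfrak m_A$. The kernel of $E\to A$ is generated by the regular sequence $y_i=1\otimes x_i-x_i\otimes1$. By flatness the $g_j=1\otimes f_j$ also form a regular sequence. Write $g_j=\sum g_{ji}y_i$.

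The ring $D=E/(g_j)$ is a localization of $A\otimes A$, and $HH_*(A)=\mathrm{Tor}^D_*(A,A)$. By Tate's resolution ([T57], Theorem 4), this algebra is the homology of
$$\Lambda_A(e_1,\dots,e_n)\otimes_A\Gamma_A(s_1,\dots,s_c),\qquad \partial e_i=0,\quad \partial s_j=\sum_i\bar g_{ji}e_i,$$
where $\deg e_i=1$ and $\deg s_j=2$. The differential lowers the degree in the $s_j$ by exactly one. Hence $\Lambda_A(e_i)/(\partial s_j)=\Lambda^*_AHH_1(A)$ is a direct summand of the homology. ⋄

## 2 An integrality theorem

**THEOREM 2.1.** *Let $A$ be a regular ring, $B$ any ring, and $M$ a kernel from $B$ to $A$. For every $q$:*

*i) $M_*\epsilon(\Omega^q_B)\subset\epsilon(\Omega^q_A)$;*

*ii) $M_*\epsilon(\Omega^q_B)=0$ if $M$ is torsion, that is, vanishes at the generic points of $\operatorname{Spec}A$.*

**REMARK 2.2.** Consider the regular ring $A=\mathbf Z[x,y]/(xy-p)$. Here $\Omega^2_A\simeq\mathbf F_p$ is supported at the point $x=y=0$. The form $dx/x=-dy/y$ is defined outside this point and does not extend. Thus forms cannot be constructed or compared by working in codimension one, and *ii)* is not a formal consequence of *i)*.

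The proof takes up the rest of this section.

*a) Comparison with the generic fibre*

Fix a prime $p$ and a power $m=p^n$. Let $K$ be connective $K$-theory, and put $T=TC/m$. We consider sheaves of spectra on the quasisyntomic site of [BMS19]. Its objects include the $p$-complete regular rings, and the rings of integers $\mathcal O_L$ of complete algebraically closed extensions $L$ of $\mathbf Q_p$. The following results will be used.

**(I)** ([BMS19], Theorem 1.12 and §§5, 7.) The sheaf $T=F^0T$ has a descending filtration with graded pieces $\mathbf Z/m(i)[2i]$. The homotopy sheaves of $F^iT$ vanish in degrees $<2i-1$. The map $T\to HH/m$ is filtered, because on quasiregular semiperfectoid rings the filtrations of $p$-completed $TC^-$ and $HH$ are both $\tau_{\ge2i}$. Hence the Dennis trace induces maps
$$K/m\longrightarrow T/F^r\longrightarrow Q_r/m.$$

**(II)** ([BS22], Theorem 14.1.) The sheaf $\mathbf Z/m(i)$ is concentrated in degree $0$.

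**(III)** ([CMM21], Theorems A, C, G.) The fibre of $K/m\to T$ is invariant under henselian surjections, commutes with filtered colimits, and vanishes on strictly henselian local rings of residue characteristic $p$. Its homotopy sheaves are therefore zero, since étale covers of $R/p$ lift to quasisyntomic covers of $R$.

**(IV)** ([G92], [S84].) Let $\mathcal K$ be the étale sheafification of $K/m$ on $\mathbf Z[1/p]$-schemes. Its odd homotopy sheaves vanish, and $\pi_{2i}\mathcal K=\mu_m^{\otimes i}$ for $i\ge0$. Moreover,
$$G_i(R)=R\Gamma_{\text{ét}}(R[1/p],\mu_m^{\otimes i})$$
is a quasisyntomic sheaf ([BM21], Corollary 6.17).

**(V)** ([BM23], Theorem 1.8.) Let $\rho_i:\mathbf Z/m(i)\to G_i$ be the étale comparison map. If $R$ is regular, $p$-complete and $p$-torsion-free, the fibre of $\rho_i(R)$ lies in cohomological degrees $\ge i+1$. For $R=\mathcal O_L$, the map is bijective on $H^0$.

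**(VI)** ([BMS19], §8; [BM23], Example 1.3.) For a regular $\mathbf F_p$-algebra $R$, we have $\mathbf Z/m(i)(R)=R\Gamma_{\text{ét}}(R,W_n\Omega^i_{\log})[-i]$.

For any ring $R$, put
$$P_r(R)=R\Gamma_{\text{ét}}(R[1/p],\tau_{\le2r-2}\mathcal K).$$
The relation between the filtrations on $TC$ and on the $K$-theory of the generic fibre is studied in [BCM20] and [Ki23]. We prove directly what we need.

**LEMMA 2.3.** *Let $A$ be a regular local ring of mixed characteristic $(0,p)$, let $x\in K_q(A)$, and let $r\le q+1$. If $x$ vanishes in $\pi_qP_r(A)$, then it vanishes in $\pi_q(Q_r(A)/m)$.*

PROOF: We work on $p$-torsion-free quasisyntomic rings. By (IV), $P_r$ is a $(2r-2)$-truncated sheaf, and the fibre of $P_{i+1}\to P_i$ is $G_i[2i]$. By (I) and (III), the fibre of $K/m\to T/F^r$ has homotopy sheaves only in degrees $\ge2r-1$. So $K/m\to P_r$ factors in an essentially unique way through a map
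$$\theta_r:T/F^r\longrightarrow P_r.$$
These maps are compatible as $r$ varies. On graded pieces they induce maps $\gamma_i:\mathbf Z/m(i)\to G_i$.

We claim that $\gamma_i$ is a unit multiple of $\rho_i$. By (II), any map $\mathbf Z/m(i)\to G_i$ is determined by its effect on $H^0$. An element of $H^0G_i(R)$ is determined by its images under all maps $R\to\mathcal O_L$. Indeed, its support is open and closed, and every nonzero direct factor of the Banach algebra $R[1/p]$ has a Berkovich point.

Each $\mathcal O_L$ receives a map from $\mathcal O_{\mathbf C_p}$, which by (V) induces isomorphisms on the $H^0$ of both sheaves. It therefore suffices to treat $R=\mathcal O_{\mathbf C_p}$. There both groups are cyclic of order $m$, and $\rho_i$ is bijective. The map $\gamma_i$ is surjective, since $\pi_{2i}(K(\mathbf C_p)/m)$ is generated by a power of the $p$-adic Bott class, which is defined over $\mathcal O_{\mathbf C_p}$. This proves the claim.

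Now let $R$ be the $p$-adic completion of $A$, which is regular and $p$-torsion-free. By (V), the fibre of $\gamma_i(R)[2i]$ has homotopy only in degrees $\le i-1$. The fibre of $\theta_r(R)$ thus has homotopy only in degrees $\le r-2<q$, so $\theta_r(R)$ is injective on $\pi_q$. It follows that $x$ vanishes in $\pi_q((T/F^r)(R))$, and hence in $\pi_q(Q_r(R)/m)$. Finally $Q_r(A)/m\simeq Q_r(R)/m$, because $A\otimes^L\mathbf Z/m\simeq R\otimes^L\mathbf Z/m$. ⋄

*b) Logarithmic forms*

**LEMMA 2.4.** *Let $A$ be small, $C$ a finite $A$-algebra, $M$ a finite $C$-module, and $u_1,\dots,u_q\in C^\times$. Then*
$$\xi=M_*\epsilon(d\log u_1\wedge\dots\wedge d\log u_q)$$
*belongs to $\epsilon(\Omega^q_A)$, and is zero if $M$ is torsion over $A$.*

PROOF: The class $\xi$ is the Dennis trace of $x=M_*\{u_1,\dots,u_q\}$.

Suppose first that $A$ contains a field. In characteristic $0$, the map $\epsilon$ is bijective. In characteristic $p$, (VI) gives $\pi_q((T/F^q)(A))=0$, while $\pi_qQ_q(A)$ injects into $\pi_q(Q_q(A)/m)$. So $\xi\in\epsilon(\Omega^q_A)$ by (I) and (1). In both cases $\epsilon(\Omega^q_A)\simeq\Omega^q_A$ is free. If $M$ is torsion, then $\xi$ vanishes over the fraction field, and hence is zero.

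Suppose now that $A$ has mixed characteristic $(0,p)$. On the small étale site of $U=\operatorname{Spec}A[1/p]$, let $\mathcal K'$ be the sheafification of $A'\mapsto K(C\otimes_AA')/m$. A finite algebra over a strictly henselian local ring is a product of such rings. By (IV), $\mathcal K'$ is therefore connective, with no odd homotopy sheaves. The base changes of $M$ define a map $\mathcal K'\to\mathcal K$.

Multiplication by the class of a unit in $K_1(C)$ is a map $\mathcal K'[1]\to\mathcal K'$. It takes $(\tau_{\ge2j}\mathcal K')[1]$ to
$$\tau_{\ge2j+1}\mathcal K'=\tau_{\ge2j+2}\mathcal K'.$$
Starting from the section $1$, we see that the symbol lifts to $\pi_qR\Gamma(U,\tau_{\ge2q}\mathcal K')$. Every map $\tau_{\ge2q}\mathcal K'\to\tau_{\le2q-2}\mathcal K$ is zero. Hence $x$ vanishes in $\pi_qP_q(A)$.

The map $\tau_{\ge2q}\mathcal K'\to\tau_{\le2q}\mathcal K$ is determined by the morphism $\pi_{2q}\mathcal K'\to\mu_m^{\otimes q}$. If $M$ is torsion, this morphism vanishes on a dense open subset of $U$. Its target is locally constant, so it vanishes everywhere. In that case $x$ vanishes in $\pi_qP_{q+1}(A)$.

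Put $r=q+1$ if $M$ is torsion, and $r=q$ otherwise. By Lemma 2.3, the image of $\xi$ in $\pi_qQ_r(A)$ is divisible by every power of $p$. This is a finite $A$-module, so the image is zero by Krull's intersection theorem. We conclude by (1). ⋄

*c) Arbitrary forms*

We pass from symbols to forms by the usual tangent space argument in $K$-theory.

**LEMMA 2.5.** *With $A,C,M$ as in Lemma 2.4, the same conclusions hold for $M_*\epsilon(\omega)$, for every $\omega\in\Omega^q_C$.*

PROOF: By étale base change and faithful flatness, we may replace $A$ by its strict henselization. The residue field is then infinite, so every element of the semilocal ring $C$ is a sum of two units. We may thus assume $\omega=c\eta$, with $c\in C$ and $\eta=d\log u_1\wedge\dots\wedge d\log u_q$.

The ring $A'=A[t]_{(\mathfrak m_A,t)}$ is small. Put $C'=C\otimes_AA'$ and $M'=M\otimes_AA'$. The element $1+tc$ is a unit of $C'$, and
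$$d\log(1+tc)\wedge\eta\equiv dt\wedge\omega\pmod t.$$
Let $\xi'=M'_*\epsilon(d\log(1+tc)\wedge\eta)$. By linearity over $HH_*(A')$ and base change,
$$\xi'\equiv dt\cdot M_*\epsilon(\omega)\pmod t.$$
The Künneth formula and localization give
$$HH_{q+1}(A')/t=HH_{q+1}(A)\oplus dt\cdot HH_q(A).$$
The image of $\epsilon(\Omega^{q+1}_{A'})$ in this module is $\epsilon(\Omega^{q+1}_A)\oplus dt\cdot\epsilon(\Omega^q_A)$. Apply Lemma 2.4 to $\xi'$ and take the coefficient of $dt$. ⋄

*d) End of the proof of Theorem 2.1*

Both assertions are local, so assume that $A$ is local. Every form on $B$ comes from a polynomial ring, so assume $B=\mathbf Z[x_1,\dots,x_s]$. The cohomology modules of $M$ are finite over $A$, hence perfect over $A$. By additivity we may assume that $M$ is an $A[x]$-module finite over $A$.

Such a module is perfect over the regular ring $A[x]$, and is killed by monic polynomials $\chi_j(x_j)$. In case *ii)* it is also killed by a nonzero $a\in A$. Write $A=\varinjlim A_\lambda$ as in Popescu's theorem. For large $\lambda$, we have $M=M_\lambda\otimes^L_{A_\lambda}A$ for a perfect complex $M_\lambda$ over $A_\lambda[x]$, on which monic lifts of the $\chi_j(x_j)$ act by zero. In case *ii)* we can arrange the same for a lift of $a$.

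The cohomology modules of $M_\lambda$ are then finite modules over a finite $A_\lambda$-algebra, and are torsion in case *ii)*. Lemma 2.5 and additivity prove the theorem for $M_\lambda$. Since $M_*$ is the composite of $(M_\lambda)_*$ with $HH_*(A_\lambda)\to HH_*(A)$, it holds for $M$. ⋄

## 3 Transfers

3.1 *Construction of the trace*

Let $A$ be regular, $C$ a finite $A$-algebra and $M$ a finite $C$-module. By Proposition 1.1 and Theorem 2.1, there is a unique map
$$\mathrm{Tr}_M:\Omega^\bullet_C\to\Omega^\bullet_A\qquad\text{such that}\qquad\epsilon\circ\mathrm{Tr}_M=M_*\circ\epsilon.$$
It commutes with $d$ and with localization, and is $\Omega^\bullet_A$-linear. If $A$ is a $\Lambda$-algebra, linearity shows that it induces a map $\Omega^\bullet_{C/\Lambda}\to\Omega^\bullet_{A/\Lambda}$.

Now let $X$ be any regular noetherian $S$-scheme, $f:Z\to X$ a finite morphism and $\mathcal M$ a coherent sheaf on $Z$. Gluing gives
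$$\mathrm{Tr}_{\mathcal M}:f_*\Omega^\bullet_{Z/S}\longrightarrow\Omega^\bullet_{X/S}.$$
We write $\mathrm{Tr}_{Z/X}$ when $\mathcal M=\mathcal O_Z$. The properties of $M_*$ give the following.

i) The trace is additive in exact sequences, and $\mathrm{Tr}_{X/X}=\mathrm{id}$.

ii) $\mathrm{Tr}_{h_*\mathcal M}=\mathrm{Tr}_{\mathcal M}\circ h^*$ for a morphism $h$ of finite $X$-schemes.

iii) The trace commutes with base change to a regular scheme $X'$, provided that $X'$ or $\mathcal M$ is flat over $X$.

**LEMMA 3.1.1.** *Let $Z_i$ be the reduced irreducible components of $Z$ which dominate a component of $X$, and let $\ell_i$ be the length of $\mathcal M$ at the generic point of $Z_i$. Then*
$$\mathrm{Tr}_{\mathcal M}(\eta)=\sum_i\ell_i\,\mathrm{Tr}_{Z_i/X}(\eta|_{Z_i}).$$

PROOF: Assume that $X$ is affine and connected, and filter $M$ with quotients $C/\mathfrak p$, for primes $\mathfrak p$. The prime of $Z_i$ occurs $\ell_i$ times. The other quotients are torsion over $A$, and contribute zero by Theorem 2.1 *ii)*. ⋄

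CONSEQUENCE: Let $h:Z\to Z'$ be a morphism of integral schemes which are finite and surjective over a component of $X$. Applying the lemma to $h_*\mathcal O_Z$ gives
$$\mathrm{Tr}_{Z/X}\circ h^*=[K(Z):K(Z')]\,\mathrm{Tr}_{Z'/X}.\tag{2}$$

3.2 *Action of correspondences*

For $X$ regular, $\mathrm{Cor}_S(X,Y)$ is the free abelian group on the integral closed subschemes of $X\times_SY$ which are finite and surjective over a component of $X$ ([SV00], §3.4). We call these *elementary*. For $\alpha=\sum n_i[V_i]$ and $\omega\in\mathbf\Omega^q(Y)$, put
$$\alpha^*\omega=\sum_in_i\,\mathrm{Tr}_{V_i/X}(\omega|_{V_i}).$$
This is additive in $\alpha$, commutes with $d$, and is the pull-back when $\alpha$ is a graph.

3.3 *Proof of Theorem C*

If $X$ is regular, the trace has just been constructed. Conversely, let $(A,\mathfrak m)$ be a singular local ring of $X$ at a closed point, of dimension $n$ and with fraction field $E$. Put $B=A^{1/p}$. Suppose that $\mathrm{Tr}_{E^{1/p}/E}$ extends to an $\Omega^\bullet_A$-linear map $\tau:\Omega^\bullet_B\to\Omega^\bullet_A$.

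The map $\Omega^1_A\to\Omega^1_B$ is zero, so $\Omega^1_A\wedge\tau(\Omega^n_B)=0$. The space $\Omega^1_A/\mathfrak m\Omega^1_A$ has dimension $>n$, and therefore no nonzero $n$-vector in it is killed by all vectors. Thus
$$\tau(\Omega^n_B)\subset\mathfrak m\,\Omega^n_A.$$

Let $N\neq0$ be the image of $\Omega^n_A$ in $\Omega^n_E$. It is generated by the forms $da_1\wedge\dots\wedge da_n$, where the $a_i\in A$ are a $p$-basis of $E$. With $b_i=a_i^{1/p}$, we have
$$\mathrm{Tr}_{E^{1/p}/E}\big((b_1\cdots b_n)^{p-1}db_1\wedge\dots\wedge db_n\big)=da_1\wedge\dots\wedge da_n.$$
Indeed, by iii) it suffices to check this for the extension $\mathbf Z[a_1,\dots,a_n]\subset\mathbf Z[b_1,\dots,b_n]$ of polynomial rings. There the forms are torsion-free, and $p^n$ times the identity follows from (2). We conclude that $N\subset\mathfrak mN$, contradicting Nakayama's lemma. ⋄

## 4 Composition of correspondences

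The following proposition completes the proof of Theorem A.

**PROPOSITION 4.** *Let $X,Y$ be regular, $\alpha\in\mathrm{Cor}_S(X,Y)$ and $\beta\in\mathrm{Cor}_S(Y,Z)$. Then $(\beta\circ\alpha)^*=\alpha^*\beta^*$.*

4.1 *Inverse image*

In this subsection $X$ and $Y$ are regular noetherian $S$-schemes, not necessarily of finite type. Let $V$ and $W$ be integral schemes, finite and surjective over components of $X$ and $Y$ respectively. Let $g:V\to Y$ be an $S$-morphism. Denote by $D_i$ the reduced components of $D=V\times_YW$ which dominate $V$, and by $\delta_i$ their generic points. Since $Y$ is regular, the inverse image of the relative cycle $[W]$ under $g$ is $\sum n_i[D_i]$, where
$$n_i=\sum_j(-1)^j\,\mathrm{length}\ \mathcal Tor_j^{Y}(\mathcal O_V,\mathcal O_W)_{\delta_i}$$
([SV00], §3.5; [CD19], §8.3).

**LEMMA 4.1.1.** *For $\eta\in\Gamma(W,\Omega^q_{W/S})$,*
$$\mathrm{Tr}_{V/X}\big(g^*\mathrm{Tr}_{W/Y}\,\eta\big)=\sum_in_i\,\mathrm{Tr}_{D_i/X}(\eta|_{D_i}).$$

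PROOF: By Lemma 3.1.1, it suffices to prove
$$\mathrm{Tr}_{V/X}\big(g^*\mathrm{Tr}_{W/Y}\,\eta\big)=\sum_j(-1)^j\,\mathrm{Tr}_{\mathcal Tor_j^Y(\mathcal O_V,\mathcal O_W)}(\eta|_D).$$
We prove this for any finite $X$-scheme $V$. It can be checked over the henselizations of the local rings of $X$. Then $V$ is a disjoint union of local schemes, and we may assume that it is local.

We can now replace $Y$ and $S$ by affine opens and lift $\eta$ to an absolute form. Let $A,B,C,C'$ be the rings of $X,Y,V,W$. After applying $\epsilon$, the left side is induced by the composite functor
$$\mathrm{Perf}(C')\to\mathrm{Perf}(B)\to\mathrm{Perf}(C)\to\mathrm{Perf}(A).$$
Its kernel is $C'\otimes^L_BC$, whose homology modules are the $\mathrm{Tor}^B_j(C',C)$. They are finite in number and perfect over $A$. Additivity and the injectivity of $\epsilon$ give the formula. ⋄

CONSEQUENCE: Taking $V=X$, we see that traces commute with the inverse image of cycles along any morphism of regular schemes.

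4.2 *Composition*

We prove Proposition 4. We may assume that $\alpha=[V]$ and $\beta=[W]$ are elementary. Let $D_i'$ be the image of $D_i$ in $X\times_SZ$. By definition,
$$\beta\circ\alpha=\sum_in_i\,[K(D_i):K(D'_i)]\,[D'_i].$$
Lemma 4.1.1, followed by (2), gives
$$\alpha^*\beta^*\omega=\sum_in_i\,\mathrm{Tr}_{D_i/X}(\omega|_{D_i})=(\beta\circ\alpha)^*\omega.\qquad\diamond$$

## 5 Smooth schemes over an arbitrary base

A reduced noetherian ring $A$ is *seminormal* if it has no proper finite extension, inside its total ring of fractions, which is bijective on spectra and on residue fields. A smooth scheme over a seminormal noetherian scheme is seminormal [Ko16].

The next lemma is a version, for discrete valuations, of the valuative description of seminormalization of Huber and Kelly [HK18].

**LEMMA 5.** *Let $A$ be noetherian and seminormal. Suppose given an element $a_V\in V$ for each $A$-algebra $V$ which is a field or a discrete valuation ring, compatibly with $A$-algebra maps. Then the $a_V$ come from a unique element of $A$.*

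PROOF: Recall that a noetherian local domain which is not a field is dominated by a discrete valuation ring of its fraction field. It follows that the integral closure of a noetherian domain is the intersection of the discrete valuation rings lying between it and its fraction field. The element $a=(a_{k(\eta)})_\eta$, where $\eta$ runs over the generic points, is therefore integral over $A$.

Let $y\in\operatorname{Spec}A[a]$ lie over $x\in\operatorname{Spec}A$. Choose a field or discrete valuation ring $V$, with fraction field some $k(\eta)$, which is centred at $y$. The image of $a$ in $V$ is $a_V$. Passing to the residue field of $V$ gives $a(y)=a_{k(x)}\in k(x)$. Since $a$ generates the algebra, $y$ is the only point over $x$, and $k(y)=k(x)$. Hence $a\in A$, and it has the required values. Uniqueness holds because $A$ is reduced. ⋄

We now prove Theorem B.

5.1 *Existence*

Let $S$ be seminormal, $X$ and $Y$ smooth, $\alpha\in\mathrm{Cor}_S(X,Y)$ and $\omega\in\mathbf\Omega^q(Y)$. Correspondences admit base change in $S$, which is transitive and compatible with composition ([CD19], §9). Let $V$ be a field or a discrete valuation ring over $S$. Then $X_V$ is regular, and Theorem A gives
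$$\tau_V=\alpha_V^*\omega_V\in\Gamma(X_V,\Omega^q_{X_V/V}).$$
These sections are compatible with all maps $V\to V'$ over $S$, by the consequence of Lemma 4.1.1.

Let $\operatorname{Spec}A\subset X$ be an open on which $\mathcal E=\Omega^q_{X/S}$ is free. A map $A\to V$ defines a section of $X_V\to\operatorname{Spec}V$. Evaluating $\tau_V$ along it, as a section of a vector bundle, gives an element of $\mathcal E\otimes_AV$. By Lemma 5, applied to each coordinate, these elements come from a unique section of $\mathcal E$ over $\operatorname{Spec}A$.

The local sections glue to a form $\alpha^*\omega$. Its restriction to each fibre $X_s$ is $\tau_{k(s)}$, because the two agree at every point and $X_s$ is reduced. Since $X$ is reduced, identities between forms can be checked on fibres. Additivity and compatibility with $d$, graphs and composition thus follow from Theorem A. ⋄

5.2 *Uniqueness*

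Consider any structure of transfers on $\mathbf\Omega^q$, with $S$ reduced. On smooth $S$-schemes, pull-back of forms along an étale map with dense image is injective. To determine the action of a correspondence from $X$ to $Y$, we may therefore shrink $X$ to a neighbourhood of a generic point. By additivity, we reduce to an integral $V\subset X\times_SY$ which is finite flat over $X$, with complete intersection fibres. We may also assume that $Y$ and $S$ are affine.

Then $V$ is pulled back from the universal family over $H$, the Hilbert scheme of finite local complete intersection subschemes of $Y/S$ of the given degree. Such subschemes are unobstructed and smoothable. So $H$ is smooth over $S$, and the universal family is étale over a dense open of $H$. After an étale map to $H$ with dense image, this family becomes a sum of graphs. Its action is thus determined, and so is that of $V$. ⋄

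In particular, over a field of characteristic $0$ we recover the transfers of [LW09].

5.3 *Necessity*

Suppose that $\mathbf\Omega^q$ admits transfers. Let $\operatorname{Spec}R\subset S$ be an affine open, and consider the form $\omega=y\,dx_1\wedge\dots\wedge dx_q$ on $\mathbf A^{q+1}_R$.

If $a\in R$ is nilpotent, the maps $x\mapsto(x,a)$ and $x\mapsto(x,0)$ from $\mathbf A^q_R$ to $\mathbf A^{q+1}_R$ have the same graph cycle. Pulling back $\omega$ gives $a=0$. So $R$ is reduced.

Next let $a$ be an element of the total ring of fractions such that $R\subset R[a]$ is finite and bijective on spectra and residue fields. Consider the cycle of $\operatorname{Spec}R[a]\subset\mathbf A^1_R$. Its specialization from a generic point along any discrete valuation ring centred at $s$ is the rational point $a(s)\in\mathbf A^1(k(s))$, with multiplicity one. It is therefore a finite correspondence.

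Let $\alpha$ be its product with the identity of $\mathbf A^q_R$. Over a dense open of $\operatorname{Spec}R$, this is the graph of $x\mapsto(x,a)$. Write $\alpha^*\omega=h\,dx_1\wedge\dots\wedge dx_q$ with $h\in R[x]$. Then $a=h(0)\in R$, so $R$ is seminormal. ⋄

## 6 De Rham realization

Each $\mathbf\Omega^q$ is quasi-coherent on the small étale sites. For $S$ seminormal, Theorem B thus makes $\mathbf\Omega^\bullet$ a complex of Nisnevich sheaves with transfers. In characteristic $0$, this extends the realization of effective motives in [LW09] to singular bases.

**PROPOSITION 6.1.** *Let $S$ be a seminormal noetherian $\mathbf Q$-scheme of finite dimension. For every smooth separated $S$-scheme $X$ of finite type,*
$$\mathrm{Hom}_{\mathbf{DM}^{\rm eff}(S,\mathbf Z)}(\mathbf M(X),\mathbf\Omega^\bullet[n])=\mathbf H^n_{\rm Zar}(X,\Omega^\bullet_{X/S}).$$

PROOF: In the derived category of Nisnevich sheaves with transfers, morphisms from $\mathbf Z_{tr}(X)$ compute Nisnevich hypercohomology ([CD19], §§10–11). For $\mathbf\Omega^\bullet$ this is Zariski hypercohomology, by quasi-coherence. It is homotopy invariant, by integration along $\mathbf A^1$. Hence $\mathbf\Omega^\bullet$ is $\mathbf A^1$-local, and the formula follows. ⋄
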